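# Postquench prethermalization of a quantum fluid of light at arbitrary disorder strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate the coherence of a one-dimensional quantum fluid of light after an interaction quench in a bounded random potential of any strength. We work within Bogoliubov theory, with no expansion in the disorder and no phonon approximation. We prove that thermal correlations spread in a linear light cone if and only if the superfluid density is nonzero. In that case the velocity, temperature and coherence length follow from the mean density, superfluid density and compressibility, and the prethermal state survives multiple scattering at arbitrarily late times. For random barriers, we locate the point where the cone closes and obtain subballistic spreading beyond it. At weak disorder, our formulas correct the known second-order coherence function.

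## I. Introduction

Interference experiments on split atomic gases [1] have shown that a one-dimensional (1D) quantum fluid can look thermal long before its excitations collide. In this prethermal stage [2], coherence decays exponentially inside a light cone that opens at twice the speed of sound. Light undergoes such a quench simply by entering a Kerr medium [3], and the cone has been observed in a 2D photon fluid [4].

The effect of disorder on this picture has so far been treated perturbatively. Larré, Delande, and Cherroret [5] calculated the coherence of a 1D quantum fluid of light to second order in a random potential, keeping only phonons and neglecting their scattering. Related weak-disorder studies concern Luttinger liquids [6], 2D classical fields [7] and kicked rotors [8]. Recent numerical work at strong disorder [9] follows a localized condensate rather than an extended fluid. In 1D, however, disorder localizes the Bogoliubov excitations [10], and strong disorder creates weak links that destroy superfluidity [11,12]. It is therefore unclear whether a light cone, or a single effective temperature, exists at fixed disorder strength.

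The low-frequency spectrum of random elastic chains is well understood [13], and long waves in disordered media are known to obey a homogenized wave equation [14,15]. We borrow from both subjects. Neither tells how a quench populates the modes of a disordered condensate, which is what fixes the coherence. We solve this problem here for every bounded ergodic potential.

The model is introduced in Sec. II and its Bogoliubov theory in Sec. III. In Sec. IV we solve the quench for an arbitrary realization of the disorder. Section V contains the main results: the light-cone law (20), its breakdown (23), the subballistic law (25), and the comparison with Ref. [5]. We discuss their range of validity in Sec. VI and conclude in Sec. VII. The technical parts of the proofs are given in Appendices A–D.

## II. Disordered 1D quantum fluid of light

In a nonlinear fiber, the propagation distance acts as a time $t$ and the retarded time as a position $x$. Dispersion provides a mass, self-phase modulation a coupling $g>0$, and cross-phase modulation by an auxiliary beam a static potential $V(x)$ [3,5]. With $\hbar=m=1$,

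$$i\partial_t\hat\Psi=-\tfrac12\partial_x^2\hat\Psi+V\hat\Psi+g\hat\Psi^\dagger\hat\Psi\hat\Psi,\qquad[\hat\Psi(x),\hat\Psi^\dagger(x')]=\delta(x-x').\tag{1}$$

We assume only that $V$ is stationary, ergodic and uniformly bounded.

We write $\mathbb E$ for the disorder average, $\langle\cdots\rangle$ for the quantum average, and $(a,b)$ for the scalar product of $L^2(\mathbb R)$. A stationary field is a function of $V$ that commutes with translations. The letter $C$ denotes nonrandom positive constants, independent of distance and time.

## III. Bogoliubov theory at arbitrary disorder

### A. Classical field and compressibility

Let $\rho_0(x)$ be the classical density, and put $U=g\rho_0$ and $f=\sqrt U$. The Gross–Pitaevskii equation reads

$$-\tfrac12f''+(V+U-\mu)f=0.\tag{2}$$

We take $\mu$ above the bottom of the spectrum of $-\frac12\partial_x^2+V$. We choose the largest bounded solution, obtained by monotone iteration from a constant supersolution. It is positive, stationary, independent of $g$, and obeys $U\le U_*=\mu-\inf V$.

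The function $y=f'/f$ satisfies $y'=2(V+U-\mu)-y^2$. It is therefore uniformly bounded, since otherwise it would blow up at a finite distance, and so is $y'$. We introduce

$$D=\frac{\partial_x-y}{\sqrt2},\qquad A=D^\dagger D=-\tfrac12\partial_x^2+V+U-\mu,\qquad B=A+2U.\tag{3}$$

One has $Af=0$ and $(fh,Afh)=\frac12\int Uh'^2$.

Differentiating Eq. (2) gives $B\,\partial_\mu f=f$. Since $B$ need not have a gap, we regularize this equation, as is usual in homogenization [16]:

$$u_\epsilon=(B+\epsilon)^{-1}f,\qquad\chi_\epsilon=2fu_\epsilon,\qquad\kappa_\epsilon=\mathbb E\chi_\epsilon.\tag{4}$$

The Green function of $B+\epsilon$ is positive and $(B+\epsilon)f\ge\epsilon f$. Hence $0<u_\epsilon\le f/\epsilon$, and $\chi_\epsilon$ increases to a limit $\chi$ as $\epsilon\downarrow0$.

Multiply $(B+\epsilon)u_\epsilon=f$ by $u_\epsilon$ or by $f$ and average. Total derivatives drop out, leaving $\mathbb E\chi_\epsilon^2\le\kappa_\epsilon$ and $\mathbb E[(U+\epsilon/2)\chi_\epsilon]=\mathbb EU$. By the Cauchy–Schwarz inequality, $\kappa=\mathbb E\chi$ satisfies

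$$(\mathbb EU)^2/\mathbb E[U^2]\le\kappa\le1.\tag{5}$$

This is the reduced compressibility. It equals $\partial_\mu\mathbb EU$ whenever $B$ has a gap.

An integration by parts gives

$$\big(u_\epsilon h,(B+\epsilon)u_\epsilon h\big)=\tfrac12\int\chi_\epsilon h^2+\tfrac12\int u_\epsilon^2h'^2.\tag{6}$$

We will need two consequences:

$$B\ge\frac{2U}{\chi},\qquad(fh,B^{-1}fh)\ge\frac12\int\chi_\epsilon h^2-\frac1{2\epsilon^2}\int Uh'^2.\tag{7}$$

The first follows by dropping the last term of Eq. (6) and letting $\epsilon\to0$. The second follows from $(a,B^{-1}a)\ge2(a,v)-(v,(B+\epsilon)v)$ with $a=fh$ and $v=u_\epsilon h$.

Our results involve the parameters

$$\bar\rho=\mathbb E\rho_0,\qquad\rho_s=\frac1{\mathbb E[1/\rho_0]},\qquad c^2=\frac{g\rho_s}{\kappa},\qquad\theta=\frac{g\bar\rho}{2\kappa},\qquad\ell_c=\frac{2\rho_s}{\theta}.\tag{8}$$

Here $\rho_s$ is Leggett's superfluid density [17], which may vanish, and $c$ is the hydrodynamic speed of sound.

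### B. Quantum fluctuations

In terms of the density and phase fluctuations, define $\hat q=\delta\hat\rho/\sqrt{2\rho_0}$ and $\hat p=\sqrt{2\rho_0}\,\hat\varphi$. The Bogoliubov–de Gennes equations [5,18] are

$$\partial_t\hat q=A\hat p,\qquad\partial_t\hat p=-B\hat q.\tag{9}$$

We solve them with operator square roots, a device familiar from the rigorous theory of trapped gases [19].

The operator $T=B^{1/2}D^\dagger$ is closed on the Sobolev space $H^2$. Both $T$ and $T^\dagger$ are injective, because $1/f\notin L^2$ and $f\notin H^{-1}$. Thus $T=O\Omega$, with $O$ unitary and $\Omega=(DBD^\dagger)^{1/2}$. The spectrum of $\Omega$ consists of the Bogoliubov frequencies.

Put $\tilde A=DD^\dagger$ and $\Omega'=O\Omega O^\dagger$. Then $\Omega^2=\tilde A^2+2DUD^\dagger$ and $\Omega'^2=B^2-2B^{1/2}UB^{1/2}$. Since $0\le U\le U_*$,

$$\tilde A^2\le\Omega^2\le(\tilde A+U_*)^2,\qquad\Omega'^2\le B^2,\qquad(B-U_*)^2\le(\Omega'+U_*)^2.$$

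The square root is operator monotone. The operators $P=O^\dagger BO-\Omega$ and $Q=\Omega-\tilde A$ are therefore bounded:

$$0\le P\le2U_*,\qquad0\le Q\le U_*,\qquad Q\le\Omega.\tag{10}$$

## IV. Quantum quench

As in Ref. [5], the classical field in the fiber is the stationary solution of Eq. (2), and the incoming fluctuations are those of the vacuum. The input is thus the coherent state of amplitude $\sqrt{\rho_0}$. In this state, $(a,\hat q)+(b,\hat p)$ has variance $\frac12(\|a\|^2+\|b\|^2)$.

We use the same density-phase expression for the coherence function [5,18]. Between the points $0$ and $\ell$, it reads $|g^{(1)}|=\sqrt{\rho_0(0)\rho_0(\ell)}\,e^{-W}$, with

$$W(\ell,t)=\frac12\big\langle{:}[\hat\varphi(0)-\hat\varphi(\ell)]^2{:}\big\rangle+\frac18\Big\langle{:}\Big[\frac{\delta\hat\rho(0)}{\rho_0(0)}-\frac{\delta\hat\rho(\ell)}{\rho_0(\ell)}\Big]^2{:}\Big\rangle.\tag{11}$$

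Normal ordering refers to $\hat\gamma=(\hat q+i\hat p)/\sqrt2$. With $d(x)=[\delta(x)-\delta(x-\ell)]/f(x)$,

$$W=\frac g4\big\langle{:}(d,\hat p)^2+(d,\hat q)^2{:}\big\rangle=\frac g2\big\langle(d,\hat\gamma)^\dagger(d,\hat\gamma)\big\rangle\ge0.\tag{12}$$

Define the resistance of an interval $I$, and a unit vector $e$, by

$$R(I)=\int_I\frac{dx}U,\qquad R=R([0,\ell]),\qquad e=\frac{\mathbf 1_{[0,\ell]}}{f\sqrt R}.\tag{13}$$

Then $d=-\sqrt{2R}\,D^\dagger e$.

A linear observable at time $t$ has the form $(a_t,\hat q(0))+(b_t,\hat p(0))$, where $\dot a=-Bb$ and $\dot b=Aa$. Write $\mathcal S=\sin\Omega t$ and $\mathcal C=\cos\Omega t$. For any vector $w$, two solutions are

$$\begin{aligned}a_t&=-B^{1/2}O\mathcal Sw,&b_t&=D^\dagger\mathcal Cw;\\a_t&=B^{1/2}O\mathcal Cw,&b_t&=D^\dagger\mathcal Sw.\end{aligned}\tag{14}$$

The first, with $w=-\sqrt{2R}\,e$, represents $(d,\hat p(t))$. The second, with $w=e'\equiv O^\dagger B^{-1/2}d$, represents $(d,\hat q(t))$.

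Now $\|B^{1/2}Ow\|^2=(w,(\Omega+P)w)$ and $\|D^\dagger w\|^2=(w,(\Omega-Q)w)$. Normal ordering subtracts the variance at $t=0$, which cancels the unbounded operator $\Omega$. We obtain

$$W=\frac{gR}4\big(e,[\mathcal SP\mathcal S+Q-\mathcal CQ\mathcal C]e\big)+\frac g8\big(e',[\mathcal CP\mathcal C-P-\mathcal SQ\mathcal S]e'\big).\tag{15}$$

This calculation is done first for smeared $d$. The bounds (10) then allow the smearing to be removed. Equation (15) holds for every realization and includes all scattering and dispersion.

## V. Postquench coherence

### A. General formulas

Since $(d,fh)=h(0)-h(\ell)$, the Cauchy–Schwarz inequality gives $\|e'\|^2=(d,B^{-1}d)\le2R$. Equations (10) and (15) yield, for every realization and at all times,

$$0\le W(\ell,t)\le\frac54U_*\int_0^\ell\frac{dx}{\rho_0(x)}.\tag{16}$$

We compare $W$ with the value it would take for classical phase fluctuations at temperature $\theta$,

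$$W_{\rm th}(\ell)=\frac\theta2\int_0^\ell\frac{dx}{\rho_0(x)}=\frac{g\theta R}2.\tag{17}$$

The ratio $W/W_{\rm th}$ is uniformly bounded, by Eq. (16).

The second term of Eq. (15) is negligible at large $\ell$. Indeed, $(fh,Bfh)=\int(\frac12Uh'^2+2U^2h^2)$ controls $h(x)^2$ by a local Sobolev inequality. Hence $\|e'\|^2\le\beta(0)+\beta(\ell)$ for a finite stationary field $\beta$, whereas $R\ge\ell/U_*$. The contribution of this term to $W/W_{\rm th}$ is bounded and tends to zero in probability, uniformly in $t$.

The central step is to show that $P$ acts on low-frequency modes as the number $4\theta$, whether or not they are localized. Let $\nu_\ell$ be the spectral measure of $\Omega$ in the vector $e$. In Appendix A we prove

$$\lim_{\ell\to\infty}\ \sup_{t\ge0}\ \mathbb E\left|\frac{W(\ell,t)}{W_{\rm th}(\ell)}-2\int\sin^2(\omega t)\,d\nu_\ell(\omega)\right|=0\tag{18}$$

under two conditions. We verify them for every potential with $\rho_s>0$ in Appendix B, and for random barriers in Appendix D.

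The value of $\theta$ has a simple meaning. A long segment receives a Poissonian number of photons, with variance $\bar\rho\ell$. The mean compression energy $g\langle\delta N^2\rangle/(2\kappa\ell)$ of this shot noise is $\theta$.

### B. Prethermalization in disorder

#### 1. Case where $\rho_s>0$

Define the relative deviation from the light-cone law,

$$\mathcal E_\ell(t)=\frac{\ell_c}\ell\,\mathbb E\left|W(\ell,t)-\frac{\min(\ell,2ct)}{\ell_c}\right|.\tag{19}$$

**For every bounded ergodic potential with $\rho_s>0$, every fixed $K$, and every duration $\tau(\ell)$ with $\tau/\ell\to\infty$, one has, as $\ell\to\infty$,**

$$\sup_{0\le t\le K\ell}\mathcal E_\ell(t)\to0,\qquad\sup_{t_0\ge0}\frac1\tau\int_{t_0}^{t_0+\tau}\mathcal E_\ell(t)\,dt\to0.\tag{20}$$

To see this, we use Appendix B. Almost surely, the law of $\ell\omega$ under $\nu_\ell$ converges to that of $c|k|$, where $k$ has density $2\sin^2(k/2)/(\pi k^2)$. Hence $2\int\sin^2(\omega t)\,d\nu_\ell-\min(1,2ct/\ell)$ tends to zero uniformly for $t\le K\ell$. The ergodic theorem gives $W_{\rm th}\ell_c/\ell\to1$ in mean. The first limit then follows from Eq. (18).

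For the second limit, note that for any $t_0$

$$\frac1\tau\int_{t_0}^{t_0+\tau}\Big|\int e^{2i\omega t}d\nu_\ell\Big|^2dt\le\iint\min\Big(1,\frac1{\tau|\omega-\omega'|}\Big)d\nu_\ell\,d\nu_\ell'.$$

The right-hand side tends to zero because the limiting law has no atoms. Times $t<\ell/2c$ occupy a vanishing fraction of the window, so Eq. (18) again concludes the proof.

At fixed $V$ and $\mu$, both $W$ and $1/\ell_c$ are proportional to $g$. Letting $g\to0$ at fixed $\ell/\ell_c$ and $ct/\ell_c$, we obtain the averaged degree of coherence

$$\mathbb E\,e^{-W}\longrightarrow\exp\left[-\frac{\min(\ell,2ct)}{\ell_c}\right].\tag{21}$$

Equation (5) also gives

$$\frac{g\bar\rho}2\le\theta\le\frac{g\,\mathbb E[\rho_0^2]}{2\bar\rho},\qquad\ell_c\le\frac4g\,\frac{\rho_s}{\bar\rho}.\tag{22}$$

The clean values are $\theta=g\bar\rho/2$ and $\ell_c=4/g$. At a given mean density, disorder therefore never cools the fluid, and it reduces the coherence length at least in proportion to the superfluid fraction.

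The second limit in Eq. (20) covers times arbitrarily longer than any scattering time. Localization thus leaves the prethermal state unchanged, apart from a vanishing fraction of times. Exceptional times do occur in a given sample: if $\Omega$ has pure point spectrum, Eq. (15) is almost periodic and $W$ returns arbitrarily close to zero.

#### 2. Case where $\rho_s=0$

**For every bounded ergodic potential with $\rho_s=0$ and every fixed $K$,**

$$\sup_{0\le t\le K\ell}\mathbb E\,\frac{W(\ell,t)}{W_{\rm th}(\ell)}\to0\qquad(\ell\to\infty).\tag{23}$$

Indeed, Appendix C shows that the law of $\ell\omega$ now concentrates at zero, in probability. Both $\|\mathcal Se\|$ and $\|\mathcal Ce-e\|$ tend to zero for $t\le K\ell$, and Eq. (23) follows from Eq. (15).

Equations (20) and (23) form a dichotomy: thermal correlations are established at a finite speed exactly when $\rho_s>0$.

#### 3. Random barriers

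Suppose the auxiliary beam is switched on and off. Wells with $V=0$ and fixed width $b_0>\pi/\sqrt{2\mu}$ alternate with barriers of height $V_0>\mu$. The barrier lengths are independent and exponentially distributed with mean $\bar b$, and we take the stationary version of this sequence. Put

$$k_0=\sqrt{2(V_0-\mu)},\qquad\alpha=\frac1{k_0\bar b},\qquad z=\frac{1+\alpha}{2\alpha}.\tag{24}$$

**The light cone exists if and only if $\alpha>1$. For $\alpha<1$, $W_{\rm th}$ is of order $g\ell^{1/\alpha}$ in probability, and as $\ell\to\infty$**

$$\begin{aligned}\mathbb E\,\frac{W(\ell,t)}{W_{\rm th}}&\to0&&\text{if }t/\ell^z\to0,\\\sup_{t_0\ge0}\mathbb E\left|\frac1\tau\int_{t_0}^{t_0+\tau}\frac{W(\ell,t)}{W_{\rm th}}\,dt-1\right|&\to0&&\text{if }\tau/\ell^z\to\infty.\end{aligned}\tag{25}$$

Appendix D shows that Eq. (18) applies and that $\nu_\ell$ lives on frequencies of order $\ell^{-z}$. Equation (25) follows because $2\sin^2\omega t$ is small for $\omega t\ll1$ and averages to one over windows with $\omega\tau\gg1$.

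Correlations thus spread subballistically, over distances $t^{2\alpha/(1+\alpha)}$. The exponent $z$ is the one known from the spectra of random chains [13]. The temperature is given by the same formula $\theta=g\bar\rho/2\kappa$ on both sides of the transition.

### C. Weak disorder

Let $V$ have zero mean, small amplitude and power spectrum $\Gamma(k)$, and define

$$G_n=\frac1{\mu^2}\int\frac{dk}{2\pi}\,\frac{\Gamma(k)}{(1+k^2/4\mu)^n}.$$

In this regime $B$ has a gap, and $f$ depends analytically on $V$ and $\mu$. To first order, $\delta U_k=-V_k/(1+k^2/4\mu)$, so that $\rho_s=\bar\rho(1-G_2)$.

Dividing Eq. (2) by $f$ and averaging gives $\mathbb EU=\mu+\frac12\mathbb E[y^2]=\mu+\frac\mu2(G_1-G_2)$. Differentiating with respect to $\mu$ gives $\kappa=1-G_2+G_3$. Up to third-order terms,

$$c=\sqrt{g\bar\rho}\,\big(1-\tfrac12G_3\big),\qquad\theta=\frac{g\bar\rho}2(1+G_2-G_3),\qquad\frac1{\ell_c}=\frac g4(1+2G_2-G_3).\tag{26}$$

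The speed agrees with that of Gaul and Müller [20]. The coherence function differs from that of Ref. [5], where $G_2$ is denoted $G(0)/\bar\rho_0^2$. The table compares the two at large separations, omitting the constant interface factor $v_1/c_0$ of that work.

| Quantity | This work | Ref. [5] |
|---|---|---|
| Slope of $W$ inside the cone, in units of $g/4$ | $1+2G_2-G_3$ | $1+\frac12G_2$ |
| Plateau outside the cone, in units of $gct/2$ | $1+2G_2-G_3$ | $1+\frac32G_2$ |
| Term linear in $t$ inside the cone | none | $gG_2ct/2$ |

The last term grows without limit at fixed $\ell$, which Eq. (16) forbids. It arises in Ref. [5] because the outgoing phase fluctuation is multiplied by the local factor $\rho_0(x)/\bar\rho$, so that even a uniform phase drift lowers the coherence.

## VI. Range of validity and orders of magnitude

All our statements concern the Bogoliubov theory (9)–(11), which neglects collisions between excitations. They do not address true thermalization. In the barrier model with $\alpha<1$, a few links carry most of the phase difference, so the linearization is physically justified only while $W\ll1$.

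The input intensity must also follow $\rho_0(x)$. A flat input launches classical waves, whose dephasing is the effect studied in Refs. [6–8]. To lowest order, they have $\varphi_k=-V_k\sin(E_kt)/E_k$, where $E_k$ is the clean Bogoliubov dispersion. This adds $\Gamma(0)\min(\ell,2ct)/4\mu$ to $W$, which exceeds the quantum term once $\bar\rho\,\Gamma(0)>\mu^2$. Observing the quantum effect therefore calls for a shaped input.

Compared with a clean fiber at the same power, the decay rate $2c/\ell_c$ of the plateau is multiplied by $\kappa^{-3/2}(\bar\rho/\rho_s)^{1/2}$. As an estimate, take a slowly varying potential uniformly distributed in $[-0.9\mu,0.9\mu]$. The Thomas–Fermi approximation $U=\mu-V$ gives $\kappa=1$ and $\rho_s/\bar\rho=0.9/\operatorname{artanh}0.9\simeq0.61$. The coherence length then drops by 39%, and the plateau decays 28% faster.

## VII. Conclusion

Within Bogoliubov theory, we have obtained the postquench coherence of a disordered 1D fluid of light to all orders in the disorder. The quench gives the low-frequency modes a common temperature, set by shot noise and compressibility. The superfluid density decides whether the resulting correlations spread ballistically. The shape of the front below the scale $\ell$, the spreading law at $\alpha=1$, and the effect of collisions remain open.

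## Appendix A: Equipartition among low-frequency modes

Let $\Pi$ be the spectral projector of $\Omega$ onto $[0,\Lambda]$, with $\Lambda\le1$. To each $w$ in its range, associate $h$ by $fh=B^{1/2}Ow$. Since $D(fh)=\Omega w$,

$$\int Uh^2=(w,(\Omega+P)w)\le C\|w\|^2,\qquad\int Uh'^2\le2\Lambda^2\|w\|^2,\qquad(fh,B^{-1}fh)=\|w\|^2.\tag{A1}$$

Let $\mathcal N_\Lambda(x)$ be the supremum of $h(x)^2$ over $\|w\|=1$. For any interval $I$ containing $x$, one has $|h(x)|\le\min_I|h|+[R(I)\int Uh'^2]^{1/2}$. Hence

$$\mathcal N_\Lambda(x)\le\frac C{\int_IU}+4\Lambda^2R(I).\tag{A2}$$

Set $\varpi=1$. If $B\ge\Delta$ for a nonrandom $\Delta>0$, we may instead set $\varpi=2U/\Delta$. In both cases $B\ge2U/\varpi$ and $U\le C\varpi$.

We prove Eq. (18) assuming that there is a scale $\omega_\ell\to0$ with two properties:

1. $\lim_{K\to\infty}\limsup_{\ell\to\infty}\mathbb E\,\nu_\ell(\omega>K\omega_\ell)=0$.
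2. For each $K$, the variables $\varpi(0)\,\ell\,\mathcal N_{K\omega_\ell}(0)$ are uniformly integrable at large $\ell$.

Fix $K$ and put $\Lambda=K\omega_\ell$. Let $e_x$ be the vector (13) for the interval $[x,x+\ell]$, and let $h_x$ be associated with $w_x=\mathcal S\Pi e_x$. Below, $o(1)$ means convergence to zero in mean as $\ell\to\infty$, uniformly in $t$.

**Self-averaging.** We first show that, for every stationary field $Y$ with $\mathbb EY=0$ and $|Y|\le C\varpi$,

$$\int Yh_0^2=o(1).\tag{A3}$$

For any $v\in L^2$, one has $(v,e_x)^2\le\int_x^{x+\ell}v^2$, and so $\int dx\,(v,e_x)^2\le\ell\|v\|^2$. The value of $h$ at $x'$ is a linear functional of $w$ with squared norm $\mathcal N_\Lambda(x')$. Therefore $\int dx\,h_x(x')^2\le\ell\mathcal N_\Lambda(x')$, at every time.

Let $\varsigma_x$ be the sign of $\int Yh_x^2$, and put $Z(x')=\int dx\,\varsigma_xh_x(x')^2$. This field is stationary, and $|Z|\le\ell\mathcal N_\Lambda$. Stationarity allows us to exchange the roles of $x$ and $x'$ under $\mathbb E$, which is the mass-transport principle [21]. Together with Eq. (A1), this gives

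$$\mathbb E\Big|\int Yh_0^2\Big|=\mathbb E[YZ],\qquad\mathbb E[U|Z'|]\le2\,\mathbb E\int U|h_0h_0'|\le C\Lambda.$$

Let $Z_n$ be $Z$ clipped to $[-n,n]$. Since $\varpi>0$, property 2 makes $\ell\mathcal N_\Lambda(0)$ tight. It then gives $\mathbb E|Y(Z-Z_n)|\to0$ as $n\to\infty$, uniformly in $\ell$ and $t$.

For fixed $j$, the oscillation of $Z$ on $[0,j]$ is at most $\int_0^jU|Z'|/\min_{[0,j]}U$, which tends to zero in probability. Writing $\mathbb E[YZ_n]=\mathbb E[j^{-1}\int_0^jYZ_n]$, we obtain

$$\limsup_{\ell\to\infty}\sup_t|\mathbb E[YZ_n]|\le n\,\mathbb E\Big|\frac1j\int_0^jY\Big|.$$

The right-hand side vanishes as $j\to\infty$, by ergodicity. This proves Eq. (A3).

**Value of $P$.** For $0<\delta<1$, put $\chi^\delta=[(1-\delta)/\chi+\delta/\varpi]^{-1}$. Then $B\ge2U/\chi^\delta$ by Eq. (7). Also $\chi^\delta\le\varpi/\delta$ and $\mathbb E\chi^\delta\le\kappa/(1-\delta)$. Equations (7) and (A1) give

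$$\int\chi_\epsilon h_0^2-\frac{2\Lambda^2}{\epsilon^2}\le2\|w_0\|^2\le\int\chi^\delta h_0^2.$$

Apply Eq. (A3) to $Y=X-U\,\mathbb EX/\mathbb EU$, with $X=\chi_\epsilon\le2U/\epsilon$ and with $X=\chi^\delta$. We find

$$\frac{\kappa_\epsilon}{\mathbb EU}\int Uh_0^2+o(1)\le2\|w_0\|^2\le\frac\kappa{(1-\delta)\mathbb EU}\int Uh_0^2+o(1).$$

Letting $\epsilon,\delta\to0$ gives $\int Uh_0^2=4\theta\|w_0\|^2+o(1)$. By Eq. (A1), this means $(w_0,Pw_0)=4\theta\|w_0\|^2+o(1)$.

**End of the proof.** Replace $e$ by $\Pi e$ in the first term of Eq. (15). This changes $W/W_{\rm th}$ by at most $C\nu_\ell(\omega>\Lambda)^{1/2}$. The terms containing $Q$ are then $O(\Lambda)$, by Eq. (10). What remains is $2\|w_0\|^2+o(1)$. Letting $K\to\infty$ and using property 1 yields Eq. (18).

## Appendix B: Spectral measure when $\rho_s>0$

Put $U_s=g\rho_s$, so that $R/\ell\to1/U_s$. For $\eta>0$, let $m_\ell=(e,(\ell^2\Omega^2+\eta^2)^{-1}e)$. Trial vectors $J/f$ in the variational formula for the resolvent give

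$$Rm_\ell=\sup_J\left\{2\int_0^\ell\frac JU-\eta^2\int\frac{J^2}U-\frac{\ell^2}2\Big(\frac{J'}f,B\frac{J'}f\Big)\right\}.\tag{B1}$$

We bound this from both sides. We use the ergodic theorem in the following form: $\ell^{-1}\int Y(x)\,\Phi(X(x)/\ell)\,dx\to\mathbb EY\int\Phi$ almost surely. Here $Y$ is stationary and integrable, $X(x)/x\to1$, and $\Phi$ is continuous with compact support.

**Lower bound.** Choose $J=\mathcal J(X/\ell)$, with $\mathcal J\in C_c^\infty$ and $X(x)=\kappa_\epsilon^{-1}\int_0^x\chi_\epsilon$. Then $J'/f=2u_\epsilon\mathcal J'/(\kappa_\epsilon\ell)$. By Eq. (6), the quantity subtracted last in Eq. (B1) is at most $(\ell/\kappa_\epsilon)\int\mathcal J'^2+O(1/\ell)$. Letting $\ell\to\infty$ and then $\epsilon\to0$,

$$\liminf m_\ell\ge\sup_{\mathcal J}\left\{2\int_0^1\mathcal J-\eta^2\int\mathcal J^2-c^2\int\mathcal J'^2\right\}.$$

**Upper bound.** By Eq. (7), for any compactly supported Lipschitz function $h$,

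$$\frac{\ell^2}2\Big(\frac{J'}f,B\frac{J'}f\Big)\ge\ell^2\int\frac{J'^2}\chi\ge-2\ell\int Jh'-\int\chi h^2.$$

Maximizing Eq. (B1) pointwise in $J$ then gives

$$Rm_\ell\le\int\chi h^2+\eta^{-2}\int\frac{(\mathbf 1_{[0,\ell]}+\ell Uh')^2}U.$$

Choose $h=U_s^{-1}\mathcal H(X/\ell)$, with $\mathcal H\in C_c^\infty$ and now $X(x)=U_s\int_0^xdx'/U$. Then $\ell Uh'=\mathcal H'$, and

$$\limsup m_\ell\le\inf_{\mathcal H}\left\{c^{-2}\int\mathcal H^2+\eta^{-2}\int(\mathbf 1_{[0,1]}+\mathcal H')^2\right\}.$$

In Fourier space, both bounds equal

$$\int dk\,\frac{2\sin^2(k/2)}{\pi k^2}\,\frac1{c^2k^2+\eta^2}.$$

Convergence of these Stieltjes transforms for all rational $\eta$ gives the weak convergence used in Sec. V B 1. It also gives property 1, with $\omega_\ell=1/\ell$.

For property 2, take $\varpi=1$ and $I=[0,\ell]$ in Eq. (A2). Since $\ell^2\le R\int_IU$, we get $\ell\mathcal N_{K/\ell}(0)\le C(1+K^2)R/\ell$. These variables are uniformly integrable, because $R/\ell$ converges in mean.

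## Appendix C: Spectral measure when $\rho_s=0$

We first derive a bound valid for any potential. Let $J$ vanish outside $[0,\ell]$ and equal one inside, except on two disjoint ramps at the ends of this interval. On each ramp take $J'=\pm U\zeta/\int U\zeta$, where $\zeta$ is the tent function of unit height supported there.

By the ergodic theorem, a ramp of length $\lambda$ has $\int U\zeta\ge\lambda\,\mathbb EU/4$ once $\lambda$ exceeds a finite random length. The law of that length does not depend on $\ell$. The ramp then contributes

$$\frac{\frac14\int U\zeta'^2+\int U^2\zeta^2}{(\int U\zeta)^2}\le\frac C\lambda$$

to $\|\Omega(J/f)\|^2$. Moreover, $\|J/f-\sqrt R\,e\|^2\le R_{\rm ramps}$, the total resistance of the ramps. With $\lambda$ the length of the shorter ramp,

$$\nu_\ell(\omega>\Lambda)^{1/2}\le\Big(\frac{R_{\rm ramps}}R\Big)^{1/2}+\frac C{\Lambda\sqrt{\lambda R}}.\tag{C1}$$

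Now suppose $\rho_s=0$, so that $R/\ell\to\infty$. Fix $0<\eta<\frac12$ and give each ramp the resistance $\eta R$. The ramp lengths then diverge in probability. We claim that $\lambda R/\ell^2$ also does. By symmetry, it suffices to treat the left ramp.

Call $x\in[0,\ell/2]$ bad if the interval $[x,x+\ell]$ has $\lambda R\le K\ell^2$. Put $\Phi(x)=\int_x^\ell dx'/U$ and $\Phi_0=\Phi(\ell/2)$. To the right of a bad point, $\Phi$ falls to at most $(1-\eta)\Phi(x)$ within a distance $K\ell^2/\Phi(x)$.

For $k\ge0$, consider the interval on which $(1-\eta)^{-k}\le\Phi/\Phi_0<(1-\eta)^{-k-1}$. Its bad points lie within $K\ell^2(1-\eta)^k/\Phi_0$ of its right end. Summing over $k$, the bad set has measure at most $K\ell^2/(\eta\Phi_0)$, which is $o(\ell)$ in probability. By stationarity, the probability that the origin is bad tends to zero. This proves the claim.

Since $\eta$ is arbitrary, Eq. (C1) gives $\nu_\ell(\omega>\epsilon/\ell)\to0$ in probability for every $\epsilon>0$.

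## Appendix D: Random barriers

**Density profile.** In each well, a cosine of half-period $b_0$ and squared amplitude $\mu-\pi^2/2b_0^2$ is a subsolution of Eq. (2). Since $y$ is bounded, $U$ is bounded below on all wells by a positive constant. For small $\eta>0$, it follows that

$$B\ge\eta A+2U\ge\eta(V-\mu)+2U\ge\Delta>0.$$

In a barrier, $f''=(k_0^2+2U)f$. Let $u$ be the distance to the nearest edge. The maximum principle gives $f\le Ce^{-k_0u}$, so $\int U\le C$ across the barrier.

The function $v=-\partial_u\ln f-k_0$ is bounded and satisfies $\partial_uv\ge2k_0v-2U$ wherever $v>0$. Integrating gives $\int\max(v,0)\,du\le C$, and hence $f\ge e^{-k_0u}/C$.

A barrier of length $b_i$, together with one adjacent well, thus has resistance between $r_i/C$ and $Cr_i$, where $r_i=e^{k_0b_i}$. These variables are independent, with $\Pr(r_i>r)=r^{-\alpha}$. Hence $\rho_s>0$ exactly when $\alpha>1$.

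From now on, $\alpha<1$. The sum of $N$ such variables, divided by $N^{1/\alpha}$, converges in law to a positive stable variable [22]. Both $R/\ell^{1/\alpha}$ and its inverse are therefore tight.

**Frequency scale.** Put $\omega_\ell=\ell^{-z}$ and use Eq. (C1) with $\lambda=\eta\ell$ and $\Lambda=K\omega_\ell$. Its two terms are of order $\eta^{1/2\alpha}$ and $1/(K\sqrt\eta)$ in probability. This proves property 1.

To exclude lower frequencies, let $w=J/f$ be a unit vector with spectrum in $[0,\omega]$. Since $B\ge2U$, one has $\int J'^2\le\omega^2$. On $[0,K\ell]$, it follows that $|J|\le R([0,K\ell])^{-1/2}+\omega\sqrt{K\ell}$. Using $|(e,w)|\le\sqrt R\,\max_{[0,\ell]}|J|$, we obtain

$$\nu_\ell([0,\omega])^{1/2}\le\Big(\frac R{R([0,K\ell])}\Big)^{1/2}+\omega\sqrt{K\ell R}.$$

If $\omega/\omega_\ell\to0$, this tends to zero in probability when $\ell\to\infty$ and then $K\to\infty$.

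**Uniform integrability.** Take $\varpi=2U/\Delta$ and consider the well nearest to the origin. The resistance between the origin and this well is at most $C/U(0)$.

Let $n_\pm$ be the largest numbers of consecutive barriers, on either side of the well, whose $r_i$ sum to at most $\ell^{1/\alpha}$. Put $n=1+\max(n_+,n_-)$. There is then an interval containing the origin and $n$ wells, with resistance at most $C[1/U(0)+\ell^{1/\alpha}]$. Equation (A2) gives

$$U(0)\,\ell\,\mathcal N_{K\omega_\ell}(0)\le C\Big(\frac\ell n+K^2\Big).$$

For a well with a fixed label, the two sides are independent, and

$$\Pr\Big(\sum_{i=1}^jr_i>\ell^{1/\alpha}\Big)\le j\,\mathbb E\min(1,r_1\ell^{-1/\alpha})\le\frac{Cj}\ell.$$

Thus $\Pr(n\le j)\le(Cj/\ell)^2$, and $\ell/n$ has a bounded moment of order $3/2$.

Selecting the well nearest to the origin biases this law by a weight proportional to $b_0$ plus half the lengths of the two adjacent barriers. That weight has all its moments. By Hölder's inequality, the moment of order $5/4$ remains bounded, which proves property 2.
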